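\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{A largeness alternative for profinite completions of 3-manifold groups and virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
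We prove that a closed, orientable, aspherical 3-manifold $M$ is hyperbolic if and only if every finitely generated closed subgroup of $\wh{\pi_1M}$ is projective or virtually maps onto a non-abelian free profinite group. The same alternative holds for all torsion-free, hyperbolic, virtually special groups, and implies a conjecture of Lopes and Zalesskii. For an arbitrary compact 3-manifold group or virtually special group, we show that a finitely generated closed subgroup of the completion either has such a free quotient, virtually, or has its virtual cohomological $p$-dimension realized by a soluble subgroup for every $p$. We also characterize the finitely generated pro-$p$ groups that embed in profinite right-angled Artin groups.
\end{abstract}

The geometry of a 3-manifold $M$ restricts the closed subgroups of the profinite completion $\wh{\pi_1M}$. Wilton and Zalesskii \cite{WZ17} discovered this in the form of a Tits alternative: a closed subgroup without non-abelian free pro-$p$ subgroups is virtually soluble. For closed hyperbolic $M$ they showed that such a subgroup is projective, that is, of cohomological dimension at most one. They deduced that, among closed, orientable, aspherical 3-manifolds, the hyperbolic ones are those for which $\wh{\pi_1M}$ contains no $\wh\Z^2$.

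One would like to know how complicated a subgroup has to be before it can fail to be projective. In the closed hyperbolic case, projectivity is also known for finitely generated pro-$p$ subgroups \cite[Theorem F]{WZ17} and, by work of Lopes and Zalesskii \cite{LZ24}, for finitely generated prosoluble subgroups. Our first theorem applies to all finitely generated closed subgroups. Call a profinite group \emph{large} if some open subgroup maps onto the free profinite group $\wh F_2$.

\begin{letterthm}\label{thm:A}
A closed, orientable, aspherical 3-manifold $M$ is hyperbolic if and only if every finitely generated closed subgroup of $\wh{\pi_1M}$ is projective or large.
\end{letterthm}

Finite generation is needed: a Sylow $p$-subgroup of $\wh{\pi_1M}$ has cohomological dimension three and is not large.

The maps to $\wh F_2$ that we produce are defined on open subgroups of the whole completion. We say that a closed subgroup $H$ of a profinite group $\Pi$ is \emph{large in $\Pi$} if there are an open subgroup $U\leq\Pi$ and a homomorphism $\phi:U\to\wh F_2$ with $\phi(H\cap U)=\wh F_2$. Throughout, a group is \emph{virtually special} if it has a finite-index subgroup that is the fundamental group of a compact special cube complex \cite{HW}.

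\begin{letterthm}\label{thm:B}
Let $G$ be a torsion-free, hyperbolic, virtually special group. Every finitely generated closed subgroup of $\wh G$ is projective or large in $\wh G$. In particular, if a class $\mathcal C$ of finite groups is closed under subgroups, quotients and extensions and omits some finite group, then every finitely generated pro-$\mathcal C$ subgroup of $\wh G$ is projective.
\end{letterthm}

The last assertion was conjectured by Lopes and Zalesskii in \cite{LZ26}, where they restrict the primes that can occur in the vertex stabilizers of a pro-$\mathcal C$ subgroup.

For a general 3-manifold, soluble subgroups give a second source of cohomological dimension. Our next theorem says that they are the only other source.

\begin{letterthm}\label{thm:C}
Let $M$ be any compact 3-manifold, and let $H$ be a finitely generated closed subgroup of $\wh{\pi_1M}$. Then one of the following holds:
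\begin{enumerate}
\item $H$ is large in $\wh{\pi_1M}$;
\item $H$ has an open subgroup $H_0$ such that, for every prime $p$, the dimension $n=\cd_pH_0$ is at most $3$ and, if $n>0$, then $H_0$ has a subgroup of the form $\Z_p^{n-1}\rtimes\Z_p$.
\end{enumerate}
In particular, $H$ is large, or is virtually projective, or contains a (possibly abelian) group $\Z_p\rtimes\Z_p$ for some $p$.
\end{letterthm}

Earlier structure theorems for general 3-manifolds treat the finitely generated subgroups that are pro-$p$ \cite{WZp} or prosoluble \cite{LZ24}. The rigidity theorems of Liu \cite{Liu} and Xu \cite{Xu} extend \cite{WZ17} in another direction, by comparing whole completions, and play no role here.

All of the above rests on the following theorem, which needs no hyperbolicity. Write $\rk_pB$ for the supremum of the integers $n$ such that $\Z_p^n$ embeds in $B$.

\begin{letterthm}\label{thm:D}
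Let $G$ be a virtually special group, and let $H$ be a finitely generated closed subgroup of $\wh G$ that is not large in $\wh G$. Then $H$ has an open subgroup $H_0$ such that
\[
\cd_pB=\rk_pB
\]
for every prime $p$ and every closed subgroup $B\leq H_0$. If $G$ is torsion-free, one may take $H_0=H$.
\end{letterthm}

For pro-$p$ subgroups the method gives more. Let $\mathcal E_p$ be the class of groups built from copies of $\Z_p$ by finitely many direct products and free pro-$p$ products.

\begin{letterthm}\label{thm:E}
A finitely generated pro-$p$ group embeds in the profinite completion of some right-angled Artin group if and only if it embeds in a member of $\mathcal E_p$.
\end{letterthm}

The closest predecessors of Theorems \ref{thm:D} and \ref{thm:E} are \cite{Za} and \cite{CPZ}. In the first, Zalesskii extends the Tits alternative and the description of pro-$p$ subgroups to relatively hyperbolic virtually special groups. In the second, Casals-Ruiz, Pintonello and Zalesskii prove a Tits alternative for profinite right-angled Artin groups, and show that their two-generator pro-$p$ subgroups are free or abelian.

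\medskip

Here is the plan of the proofs. The arguments of \cite{WZ17,LZ24} descend a malnormal hierarchy of $G$. The difficulty in extending them is that a vertex stabilizer in a finitely generated group need not be finitely generated. We work instead in the completion of a right-angled Artin group, and find a malnormal family inside $H$ itself.

The main step is Theorem \ref{thm:isolation}. It shows that, if $H$ is not large and the defining graph is not a join, then distinct maximal intersections of $H$ with proper parabolic subgroups have no profinite hyperplane in common. Otherwise, two disjoint hyperplanes in a finite cover would give a map to a free group that makes $H$ large. The underlying principle, that two elliptic subgroups of a profinite free construction tend to generate something big, appears in work of Jarden \cite{Ja} and Pop \cite{Pop}, and in \cite[Section 11]{WZ17} and \cite{LZ26}.

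Counting intersections with hyperplanes then transfers finiteness of first cohomology from $H$ to these subgroups (Proposition \ref{prop:family}). They carry all the higher cohomology of $H$ (Proposition \ref{prop:sum}), and Theorems \ref{thm:D} and \ref{thm:E} follow by induction. Not every 3-manifold group is virtually special, so Theorem \ref{thm:C} needs a further argument. Borrowing the use of Dehn filling from \cite[Section 4]{WZ17}, we prove a relative form of Theorem \ref{thm:B} and apply it to the pieces of the JSJ decomposition.

\section{Large and tame subgroups}

From now on, subgroups of profinite groups are closed, homomorphisms are continuous, and modules over profinite groups are discrete and torsion. We use \cite{RZ,NSW} for profinite groups and their cohomology, and \cite{Ri} for profinite trees.

Our inductions use a weakening of finite generation.

\begin{definition}
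A subgroup $H$ of a profinite group $\Pi$ is \emph{tame in $\Pi$} if it is not large in $\Pi$, and $\Hom(H_0,\Z/m)$ is finite for every open $H_0\leq H$ and every $m\geq1$.
\end{definition}

A finitely generated subgroup is either large in $\Pi$ or tame in $\Pi$. We will prove Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} for all tame subgroups.

If $f:\Pi\to\Pi'$ is a homomorphism and $f(H)$ is large in $\Pi'$, then $H$ is large in $\Pi$, as one sees by composing with $f$. Also, $H$ is large in $\Pi$ as soon as one of its subgroups is large in an open subgroup of $\Pi$. Thus tameness is preserved by homomorphisms of the ambient group, including inclusions and retractions, and by intersecting with open subgroups. We use these remarks without comment.

\begin{lemma}\label{lem:large}
Let $x,y$ be a basis of $F_2$. A subgroup $B\leq\wh F_2$ that meets both $\overline{\langle x\rangle}$ and $\overline{\langle y\rangle}$ non-trivially is large in $\wh F_2$.
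\end{lemma}
\begin{proof}
Both intersections are infinite, so for some $m$ their images $C,D$ in $\Z/m$ have order at least three. Put $\Delta=\Z/m*\Z/m$. The image of $B$ in $\wh\Delta$ contains the abstract group $C*D$. Choose a free subgroup $F\leq C*D$ of rank two that lies in a free subgroup of finite index in $\Delta$. By Marshall Hall's theorem, $F$ is a retract of a finite-index subgroup $\Delta_0\leq\Delta$. The completed retraction $\wh\Delta_0\to\wh F$ shows that the image of $B$ is large in $\wh\Delta$.
\end{proof}

\section{Cohomology of actions on profinite trees}

Let a profinite group $K$ act on a profinite space $X$, and let $\Lambda$ be a $K$-module. Let $C(X,\Lambda)$ be the module of locally constant functions, with the diagonal action, and put
\[
\HH^n_K(X;\Lambda)=\HH^n(K;C(X,\Lambda)).
\]
We often omit $\Lambda$. For a class $\xi$ and an invariant clopen set $O$, we write $1_O\xi$ for the product of $\xi$ with the characteristic function of $O$. Continuity of cohomology and Shapiro's lemma give the following standard facts.
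\begin{enumerate}
\item[(C1)] If $Y\subseteq X$ is closed and invariant, then $\HH^n_K(Y)=\varinjlim\HH^n_K(O)$, over the invariant clopen sets $O\supseteq Y$. So every class on $Y$ extends to $X$, and a class that vanishes on $Y$ vanishes on some such $O$.
\item[(C2)] If $f:X\to Z$ is a map of profinite $K$-spaces and $z\in Z$, then $\HH^n_K(f^{-1}(Kz))\cong\HH^n_{K_z}(f^{-1}(z))$.
\item[(C3)] A class that restricts to zero on a subgroup of $K$ also restricts to zero on some open subgroup containing it.
\end{enumerate}
A class $\xi\in\HH^n_K(X)$ has a value $\xi_x\in\HH^n(K_x)$ at each point $x$. By (C1) and (C2), the \emph{support} $\supp\xi=\{x:\xi_x\neq0\}$ is closed and invariant, and is empty only if $\xi=0$.

All our profinite trees $T$ have closed edge sets $ET$. Dualizing the definition of a profinite tree gives an exact sequence $0\to\Lambda\to C(VT,\Lambda)\to C(ET,\Lambda)\to0$. An action of $K$ on $T$ therefore gives a long exact sequence
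\begin{equation}\label{eq:MV}
\cdots\to\HH^n(K)\to\HH^n_K(VT)\xrightarrow{\delta}\HH^n_K(ET)\xrightarrow{\partial}\HH^{n+1}(K)\to\cdots
\end{equation}
with $\delta=d_1^*-d_0^*$. It is natural for subgroups and invariant subtrees.

\begin{definition}
A conjugation-invariant set $\cL$ of non-trivial subgroups of a profinite group $H$ is a \emph{sparse family} if:
\begin{enumerate}
\item its members are self-normalizing, and distinct members intersect trivially;
\item each open normal subgroup of $H$ contains all but finitely many conjugacy classes of members.
\end{enumerate}
We write $\cL_0$ for a set of conjugacy representatives. An action of $H$ is \emph{subordinate} to $\cL$ if each non-trivial point stabilizer lies in a member of $\cL$.
\end{definition}

For the rest of this section, fix a sparse family $\cL$ in $H$, a further profinite group $H'$, an integer $k\geq0$, and an $(H\times H')$-module $\Lambda$ such that
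\[
\HH^j(H';\Lambda)=0\qquad\text{for all }j>k.
\]
We let $H'$ act trivially on every $H$-space. The basic case is $H'=1$ and $k=0$; the extra factor is needed to handle joins.

\begin{lemma}\label{lem:excision}
If the action of $H$ on $X$ is subordinate to $\cL$ and $n>k$, then restriction is an isomorphism
\[
\HH^n_{H\times H'}(X)\to\bigoplus_{L\in\cL_0}\HH^n_{L\times H'}(X).
\]
\end{lemma}
\begin{proof}
For any $X$ we have $\HH^n_{H'}(X)=0$. By (C3), each class vanishes on $N\times H'$ for some open normal $N\leq H$. So restriction lands in the direct sum, whether or not the action is subordinate. A class in the kernel vanishes at every point, by subordination, and hence is zero.

For surjectivity, take $L\in\cL_0$ and $\eta\in\HH^n_{L\times H'}(X)$, and put $Y=\supp\eta$. When $H_x\neq1$, let $\ell(x)$ be the unique member of $\cL$ containing $H_x$. If $x$ is in the support of any class in $\HH^n_{L'\times H'}(X)$, with $L'\in\cL$, then $L'_x\neq1$, so $\ell(x)=L'$. In particular, $hY\cap Y\neq\emptyset$ implies $h\in L$. So $HY$ maps equivariantly to $H/L$ with fibre $Y$. By (C2) and (C1), there is $\xi\in\HH^n_{H\times H'}(X)$ whose restriction $\xi|_L$ to $L\times H'$ agrees with $\eta$ on $Y$.

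Let $Y'$ be the union of the supports of $\xi|_L-\eta$ and of the classes $\xi|_{L'}$, for $L'\in\cL_0\smallsetminus\{L\}$. Only finitely many of these are non-empty, so $Y'$ is closed. Suppose $hy\in Y'$ with $h\in H$ and $y\in Y$. Then $\ell(hy)=hLh^{-1}$ belongs to $\cL_0$, so $h\in L$ and $hy\in Y\cap\supp(\xi|_L-\eta)$, which is empty. Hence $HY$ and $HY'$ are disjoint. Choose an invariant clopen set $O$ containing $HY$ and missing $HY'$. Then $1_O\xi$ restricts to $\eta$ at $L$ and to zero at the other members of $\cL_0$.
\end{proof}

\begin{proposition}\label{prop:sum}
If $H$ has an action on a profinite tree that is subordinate to $\cL$, then restriction is an isomorphism
\[
\HH^n(H\times H';\Lambda)\to\bigoplus_{L\in\cL_0}\HH^n(L\times H';\Lambda)\qquad\text{for }n\geq k+2.
\]
\end{proposition}
\begin{proof}
In degrees greater than $k$, restriction maps the sequence \eqref{eq:MV} for $H\times H'$ to the direct sum of the sequences for the groups $L\times H'$, acting on the same tree. Apply Lemma \ref{lem:excision} in degrees $n-1$ and $n$, and the five lemma.
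\end{proof}

\section{Hyperplanes and parabolic subgroups}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, let $A=A_\Gamma$ be its right-angled Artin group, and put $\Pi=\wh A$. For $S\subseteq V$, let $A_S=\langle S\rangle$ and let $\Pi_S$ be its closure. Killing the other generators gives a retraction $\rho_S:\Pi\to\Pi_S$. It follows that $\Pi_S=\wh A_S$ and $\Pi_S\cap\Pi_{S'}=\Pi_{S\cap S'}$. A conjugate of $\Pi_S$ is a \emph{parabolic subgroup} of \emph{type} $S$; the type can be read off in the abelianization. We write $\lk S$ for the set of vertices adjacent to every vertex of $S$.

For $s\in V$, the group $\Pi$ is a proper HNN extension of $\Pi_{V\smallsetminus s}$, with stable letter $s$ centralizing $\Pi_{\lk s}$ (see \cite[Section 3]{CPZ}). Its standard tree $T_s$ has vertex set $\Pi/\Pi_{V\smallsetminus s}$ and edge set $\Pi/\Pi_{\lk s}$. We call the edges of $T_s$ the \emph{hyperplanes of type $s$}. To a coset $g\Pi_S$ we attach the closed set of hyperplanes
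\[
\cW(g\Pi_S)=\{gx\Pi_{\lk s}:x\in\Pi_S,\ s\in S\}.
\]

For $U\leq\Pi$ open, let $X_U$ be the finite cover of the presentation complex of $A$ with fundamental group $U\cap A$. It has vertex set $U\backslash\Pi$, and an edge labelled $s$ from $Ug$ to $Ugs$. We say that this edge is \emph{dual} to the $U$-orbit of the hyperplane $g\Pi_{\lk s}$. Opposite sides of a square are dual to the same orbit. So, for each hyperplane $W$, the signed count of edges dual to $UW$ defines a homomorphism
\[
\chi_{U,W}:U\to\wh\Z.
\]
These satisfy $\chi_{gUg^{-1},gW}(gxg^{-1})=\chi_{U,W}(x)$. For open $U'\leq U$ we have
\begin{equation}\label{eq:refine}
\chi_{U,W}|_{U'}=\sum_{U'W'\subseteq UW}\chi_{U',W'},
\end{equation}
where the sum is over the $U'$-orbits in $UW$.

\begin{lemma}\label{lem:vanish}
If $UW$ misses $\cW(g\Pi_S)$, then $\chi_{U,W}$ vanishes on $U\cap g\Pi_Sg^{-1}$.
\end{lemma}
\begin{proof}
Multiplying $g$ on the left by an element of $U$, we may assume $g\in A$. Each element of the dense subgroup $U\cap gA_Sg^{-1}$ is freely homotopic to a loop at $Ug$ with labels in $S$. No edge of that loop is dual to $UW$.
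\end{proof}

Fix open normal subgroups $U_1\geq U_2\geq\cdots$ of $\Pi$ with trivial intersection.

\begin{definition}
A hyperplane $W$ is \emph{essential} for a subgroup $L\leq\Pi$ if $\chi_{U_n,W}(L\cap U_n)\neq0$ for all large $n$. The set of types of such hyperplanes is denoted by $\tau(L)$.
\end{definition}

If $W$ is essential for $L$, then $gW$ is essential for $gLg^{-1}$. By Lemma \ref{lem:vanish}, the essential hyperplanes of a subgroup of $g\Pi_Sg^{-1}$ lie in $\cW(g\Pi_S)$.

\begin{lemma}\label{lem:essential}
If $L$ is not conjugate into $\Pi_{V\smallsetminus s}$, then $s\in\tau(L)$.
\end{lemma}
\begin{proof}
Let $Q_j$ and $C_j$ be the images of $\Pi_{V\smallsetminus s}$ and $\Pi_{\lk s}$ in $\Pi/U_j$, and consider the virtually free group $\Delta_j=\langle Q_j,s\mid[s,C_j]=1\rangle$. The map $\Pi\to\Pi/U_j$ factors through the natural epimorphism $\Pi\to\wh\Delta_j$. Finite subgroups of $\wh\Delta_j$ are conjugate into $Q_j$ \cite[Theorem 3.10]{ZM}. So if $L$ had finite image in every $\wh\Delta_j$, it would be conjugate into every $\Pi_{V\smallsetminus s}U_j$, and hence into $\Pi_{V\smallsetminus s}$ by compactness.

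Thus, for some $j$, the image of $L$ contains an element $x\neq1$ of $\wh F$, where $F$ is free of finite index in $\Delta_j$. Replace $\wh F$ by $\langle x\rangle N$, where $N$ is an open normal subgroup of $\wh F$ missing $x$. Now $x$ survives in the abelianization of $\wh F$. This abelianization embeds in the group of $\wh\Z$-valued 1-chains on the quotient by $F$ of the Bass--Serre tree of $\Delta_j$. Let $U\leq\Pi$ be the preimage of $\wh F$. The edges of the quotient graph are the $U$-orbits of hyperplanes of type $s$, and their coefficients pull back to the maps $\chi_{U,W}$. So $\chi_{U,W}(L\cap U)\neq0$ for some $W$ of type $s$.

A non-zero homomorphism to $\wh\Z$ is non-zero on every open subgroup. By \eqref{eq:refine} we can therefore choose nested orbits $U_nW_n\subseteq UW$, for all large $n$, with $\chi_{U_n,W_n}(L\cap U_n)\neq0$. Their common point is essential for $L$.
\end{proof}

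The next proposition is close to the results of \cite{CPZ} on supports and centralizers of elements, and uses retractions in the same way.

\begin{proposition}\label{prop:parabolic}
\begin{enumerate}
\item Every subgroup $L\leq\Pi$ lies in a smallest parabolic subgroup $\pc(L)$, whose type is $\tau(L)$. In particular, intersections of parabolic subgroups are parabolic.
\item The normalizer of $\Pi_S$ is $\Pi_{S\cup\lk S}=\Pi_S\times\Pi_{\lk S}$.
\item We have $g\Pi_Sg^{-1}\leq\Pi_{S'}$ if and only if $S\subseteq S'$ and $g\in\Pi_{S'}\Pi_{\lk S}$. In particular, nested parabolic subgroups of the same type are equal.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a parabolic subgroup of minimal type containing $L$, and conjugate so that it is $\Pi_S$. Then $\tau(L)\subseteq S$. If $s\in S\smallsetminus\tau(L)$, then $L$ is conjugate into $\Pi_{V\smallsetminus s}$ by Lemma \ref{lem:essential}. Applying $\rho_S$ conjugates $L$ into $\Pi_{S\smallsetminus s}$, against minimality. So $\tau(L)=S$.

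An element normalizing $L$ permutes the essential hyperplanes of each type $s\in S$. These lie in $\cW(\Pi_S)$, so the element belongs to $\Pi_S\Pi_{\lk s}\Pi_S\subseteq\Pi_{S\cup\lk s}$. Intersecting over $s$ gives $N_\Pi(L)\leq\Pi_{S\cup\lk S}$.

Now suppose $gLg^{-1}\leq\Pi_{S'}$. Then $S=\tau(L)\subseteq S'$, so $\rho_{S'}$ is the identity on both $L$ and $gLg^{-1}$. Hence $\rho_{S'}(g)^{-1}g$ centralizes $L$. By the previous paragraph $g\in\Pi_{S'}\Pi_{\lk S}$, and so $g\Pi_Sg^{-1}\leq\Pi_{S'}$. This proves 1. Taking $L=\Pi_S$ proves the non-trivial directions of 2 and 3.
\end{proof}

For $W=g\Pi_{\lk s}$, put $R_W=g\Pi_{\{s\}}g^{-1}$. If $P=g\Pi_Sg^{-1}$, then item 3 shows that $\cW(g\Pi_S)=\{W:R_W\leq P\}$. This set depends only on $P$, and we denote it by $\cW_P$. Clearly
\[
\cW_P\cap\cW_{P'}=\cW_{P\cap P'}.
\]
We note two more consequences. Every non-trivial subgroup has an essential hyperplane, so $\Pi$ is torsion-free. If $\Gamma$ is not a join, then the normalizer of a non-trivial proper parabolic subgroup is again a proper parabolic subgroup.

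\section{Malnormality inside tame subgroups}

In this section $\Gamma$ is non-empty and is not a join. Two hyperplanes \emph{cross} if they can be written as $g\Pi_{\lk s}$ and $g\Pi_{\lk t}$ with $s,t$ adjacent. Crossing is a closed, $\Pi$-invariant relation. If $W$ and $W'$ cross, then $R_W$ and $R_{W'}$ commute.

\begin{theorem}\label{thm:isolation}
Suppose $H$ is not large in $\Pi$. Let $L,L'\leq H$ be such that $P=\pc(L)$ and $P'=\pc(L')$ are proper and $P\cap P'\neq1$. Then $P$ and $P'$ lie in a common proper parabolic subgroup.
\end{theorem}
\begin{proof}
After conjugating, $P\cap P'=\Pi_Q$ with $Q\neq\emptyset$. By Proposition \ref{prop:parabolic},
\[
P=c\Pi_Sc^{-1},\qquad P'=c'\Pi_{S'}c'^{-1},\qquad c,c'\in\Pi_{\lk Q}.
\]
If $S\cup S'\subseteq Q\cup\lk Q$, both lie in the normalizer of $\Pi_Q$ and we are done. By symmetry, then, assume there is $u\in S'\smallsetminus(Q\cup\lk Q)$. Conjugating again, assume $c'=1$.

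\medskip
\noindent\emph{Claim. If $W$ is essential for $L$ with type outside $Q$, and $W'$ is essential for $L'$ with type $u$, then $W$ and $W'$ cross.}
\medskip

Suppose not. Hyperplanes in $\cW_P\cap\cW_{P'}$ have type in $Q$, so $W\notin\cW_{P'}$ and $W'\notin\cW_P$. For $n$ large, $U=U_n$ therefore has the following properties:
\begin{enumerate}
\item[(a)] $UW$ misses $\cW_{P'}$ and $UW'$ misses $\cW_P$, so in particular $UW\neq UW'$;
\item[(b)] no member of $UW$ crosses a member of $UW'$;
\item[(c)] $\chi_{U,W}(L\cap U)\neq0$ and $\chi_{U,W'}(L'\cap U)\neq0$.
\end{enumerate}
Send the edges of $X_U$ dual to $UW$ to $x\in F_2$, those dual to $UW'$ to $y\in F_2$, and all other edges to $1$. By (b), the boundary of every square goes to $1$. We obtain a homomorphism $\phi:U\to\wh F_2$.

By (a), a loop at the base vertex with labels in $S'$ has no edge dual to $UW$. Hence $\phi(U\cap P')\leq\overline{\langle y\rangle}$.

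Next write $c=c_1c_0$, with $c_1\in U\cap\Pi_{\lk Q}$ and $c_0\in A_{\lk Q}$. Since $u\notin\lk Q$, a path with labels in $\lk Q$ has no edge dual to $UW'$. In particular $\phi(c_1)\in\overline{\langle x\rangle}$, by continuity. An element of $U\cap c_0A_Sc_0^{-1}$ is represented by such a path, followed by a loop at $Uc_0=Uc$ with labels in $S$, followed by the reverse path. By (a), the loop also has no edge dual to $UW'$. Taking closures and conjugating by $c_1$ gives $\phi(U\cap P)\leq\overline{\langle x\rangle}$.

The exponent sums of $x$ and $y$ under $\phi$ are $\chi_{U,W}$ and $\chi_{U,W'}$. By (c), $\phi(H\cap U)$ meets both $\overline{\langle x\rangle}$ and $\overline{\langle y\rangle}$ non-trivially. Lemma \ref{lem:large} now makes $H$ large in $\Pi$. This contradiction proves the claim.

\medskip
Let $J\leq P'$ be generated by the groups $R_{W'}$, where $W'$ runs over the essential hyperplanes of $L'$ of type $u$. Then $\pc(J)$ is non-trivial and proper, so its normalizer $P''$ is a proper parabolic subgroup. Since $L'$ normalizes $J$, we have $L'\leq P''$, and therefore $\Pi_Q\leq P'\leq P''$.

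For each $t\in S\smallsetminus Q$ there is an essential hyperplane $W$ of $L$ of type $t$. By the claim $R_W$ centralizes $J$, so $R_W\leq P\cap P''$. The type of the parabolic subgroup $P\cap P''$ thus contains both $Q$ and $S\smallsetminus Q$. Hence $P\cap P''=P$.
\end{proof}

\begin{proposition}\label{prop:family}
Let $H$ be tame in $\Pi$. Among the non-trivial subgroups $L\leq H$ with $\pc(L)\neq\Pi$, let $\cL$ be the set of maximal ones. Then:
\begin{enumerate}
\item $\cL$ is a sparse family, and the action of $H$ on each $T_s$ is subordinate to it;
\item restriction $\Hom(H,\Z/m)\to\bigoplus_{L\in\cL_0}\Hom(L,\Z/m)$ is onto for every $m$;
\item each $L\in\cL$ is tame in $\pc(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Chains of parabolic subgroups have bounded length. So every non-trivial subgroup of $H$ with proper parabolic closure lies in a member of $\cL$, which gives subordination. Each $L\in\cL$ is the intersection of $H$ with any proper parabolic subgroup containing $L$. Applied to the normalizer of $\pc(L)$, this shows that $N_H(L)=L$. Combined with Theorem \ref{thm:isolation}, it shows that distinct $L,L'\in\cL$ satisfy $\pc(L)\cap\pc(L')=1$. In particular
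\begin{equation}\label{eq:disjoint}
\cW_{\pc(L)}\cap\cW_{\pc(L')}=\emptyset.
\end{equation}

Let $N$ be open and normal in $H$, and suppose that $L_1,L_2,\ldots\in\cL$ are pairwise non-conjugate and not contained in $N$. The subgroup generated by any $x\in H\smallsetminus N$ has an essential hyperplane. So there are an open normal $U\leq\Pi$, a hyperplane $W$ and an integer $m$ with $\chi_{U,W}(x^{[\Pi:U]})\not\equiv0\bmod m$. This is an open condition on $x$, and $H\smallsetminus N$ is compact, so finitely many triples $(U,W,m)$ suffice. After passing to a subsequence, a single $\chi_{U,W}$ is non-zero modulo a single $m$ on every $L_i\cap U$.

Put $H_0=H\cap U$ and fix $r$. By \eqref{eq:disjoint}, the compact sets $H_0\cW_{\pc(L_i)}$ are pairwise disjoint. So there is an open subgroup $U'$, with $H_0\leq U'\leq U$, such that the sets $U'\cW_{\pc(L_i)}$ are pairwise disjoint for $i\leq r$. By \eqref{eq:refine}, some $\chi_{U',W_i}$ is non-zero modulo $m$ on $L_i\cap H_0$. By Lemma \ref{lem:vanish}, $W_i\in U'\cW_{\pc(L_i)}$, and therefore $\chi_{U',W_i}$ vanishes on $L_j\cap H_0$ for every other $j\leq r$. We have found $r$ distinct homomorphisms $H_0\to\Z/m$. As $r$ is arbitrary, this contradicts tameness and proves 1.

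For 2, fix $s\in V$, put $T=T_s$, and use trivial coefficients $\Z/m$. Each $L\in\cL_0$ preserves a subtree $T_L$ with edge set $ET\cap\cW_{\pc(L)}$. Indeed, let $\pc(L)=g\Pi_Sg^{-1}$. If $s\in S$, take the translate by $g$ of the standard tree of $\Pi_S$; otherwise take the vertex $g\Pi_{V\smallsetminus s}$. By \eqref{eq:disjoint} and self-normalization, the spaces $L\backslash ET_L$ embed as disjoint closed subsets of $H\backslash ET$.

Let $(\alpha_L)\in\bigoplus\HH^1(L)$. By Lemma \ref{lem:excision} in degree one, its image in $\bigoplus\HH^1_L(VT)$ comes from a class in $\HH^1_H(VT)$ killed by $\delta$, and hence from $\HH^1(H)$. Subtracting, we may assume that each $\alpha_L$ equals $\partial f_L$ for some $f_L\in C(ET,\Z/m)^L$. Given a finite subset $\mathcal F\subseteq\cL_0$, choose $f\in C(ET,\Z/m)^H$ that agrees with $f_L$ on $ET_L$ for all $L\in\mathcal F$. By naturality of \eqref{eq:MV} for the subtrees $T_L$, the class $\partial f$ restricts to $\alpha_L$ for all $L\in\mathcal F$. Since $\HH^1(H)$ is finite, one class works for every $\mathcal F$. This proves 2.

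Finally, let $K$ be open in $L\in\cL$, and choose an open $H_0\leq H$ with $H_0\cap L=K$. Then $K\neq1$, and $K$ belongs to the family associated with the tame subgroup $H_0$. By 2 applied to $H_0$, the group $\Hom(K,\Z/m)$ is finite. So $L$ is tame in $\Pi$, and hence in the retract $\pc(L)$.
\end{proof}

\section{Virtually special groups}

\begin{theorem}\label{thm:product}
For $1\leq i\leq r$, let $\Gamma_i$ be a finite simplicial graph and let $H_i$ be tame in $\wh A_{\Gamma_i}$. Then every pro-$p$ subgroup $B\leq H_1\times\cdots\times H_r$ satisfies $\cd_pB=\rk_pB$.
\end{theorem}
\begin{proof}
Only the inequality $\cd_pB\leq\rk_pB$ needs proof, and we may assume that $\rk_pB$ is finite. We induct on the total number of vertices, the case of no vertices being trivial. If some $\Gamma_i$ is a join, replace $H_i$ by the product of its projections to the two factors. These are tame, and the number of vertices is unchanged. So we may assume that $\Gamma_1$ is non-empty and not a join.

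Put $H'=H_2\times\cdots\times H_r$. If $B\cap H_1=1$, then $B$ embeds in $H'$ and induction applies. Otherwise $B\cap H_1$ contains a copy of $\Z_p$, which commutes with $B\cap H'$. By induction,
\[
k:=\cd_p(B\cap H')=\rk_p(B\cap H')\leq\rk_pB-1.
\]
Put $n=\rk_pB+1\geq k+2$ and $\Lambda=C((H_1\times H')/B,\F_p)$. For any subgroup $D\leq H_1\times H'$, consideration of supports shows that $\HH^j(D;\Lambda)=0$ if $j>\cd_p(D\cap gBg^{-1})$ for all $g$. Since $H'$ is normal, $\HH^j(H';\Lambda)=0$ for $j>k$.

Let $\cL$ be the family in $H_1$ given by Proposition \ref{prop:family}. Each $L\in\cL$ is tame in the completion of a right-angled Artin group with fewer vertices than $\Gamma_1$. By induction, $(L\times H')\cap gBg^{-1}$ has dimension at most $\rk_pB$ for every $g$. So $\HH^n(L\times H';\Lambda)=0$. Shapiro's lemma and Proposition \ref{prop:sum} now give
\[
\HH^n(B;\F_p)=\HH^n(H_1\times H';\Lambda)=\bigoplus_{L\in\cL_0}\HH^n(L\times H';\Lambda)=0.
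\]
As $B$ is a pro-$p$ group, $\cd_pB\leq n-1$.
\end{proof}

We will use two results from \cite{WZ17}. First, a virtually special group $G$ is good in the sense of Serre, so $\wh G$ has finite cohomological dimension when $G$ is torsion-free \cite[Proposition 3.2]{WZ17}. Second, if $G$ is hyperbolic and virtually special, then $\wh G$ contains no $\Z_p^2$ \cite[Theorem D]{WZ17}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $H$ be tame in $\wh G$. By \cite{HW}, some finite-index subgroup $G_0\leq G$ is a retract of a finite-index subgroup of a right-angled Artin group $A$. So $\wh G_0$ embeds in $\wh A$, and $H_0=H\cap\wh G_0$ is tame in $\wh A$. Given $B\leq H_0$, apply Theorem \ref{thm:product} to a Sylow $p$-subgroup of $B$. If $G$ is torsion-free, then $\cd\wh G<\infty$. In that case both $\cd_p$ and $\rk_p$ are unchanged on passing to open subgroups, so the equality holds for every $B\leq H$.
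\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $H$ is tame in $\wh G$, then $\cd_pH=\rk_pH\leq1$ for all $p$, so $H$ is projective. A large group has every finite group as a quotient of an open subgroup, and so cannot be pro-$\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $M$ is hyperbolic, then $\pi_1M$ is virtually special \cite{Ag} and Theorem \ref{thm:B} applies. If not, then $\wh{\pi_1M}$ contains $\wh\Z^2$ \cite[Theorem A]{WZ17}, which is neither projective nor large.
\end{proof}

\section{3-manifold groups}

We refer to \cite{AFW} for geometrization, for the standard finite covers used below, and for the goodness of 3-manifold groups.

\subsection{The relative case}\label{sec:relative}

Let $G$ be the fundamental group of an orientable cusped hyperbolic 3-manifold of finite volume, or of a compact orientable surface with non-empty boundary and negative Euler characteristic. Let $P_1,\ldots,P_r$ be its peripheral subgroups. Then $G$ is hyperbolic relative to these abelian groups, and is virtually special \cite{Wi}. Put
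\[
G(m)=G/\langle\langle P_1^m,\ldots,P_r^m\rangle\rangle,\qquad P_i(m)=P_i/P_i^m.
\]

\begin{theorem}[Osin; Wise; Petrosyan--Sun]\label{thm:filling}
For all sufficiently divisible $m$:
\begin{enumerate}
\item each $P_i(m)$ embeds in $G(m)$;
\item $G(m)$ is hyperbolic and virtually special;
\item $\HH^n(G(m),\{P_i(m)\};\Lambda)\cong\HH^n(G,\{P_i\};\Lambda)$ for every $n$ and every $G(m)$-module $\Lambda$.
\end{enumerate}
\end{theorem}

Item 1 is from \cite{Os}. Item 2 is the relative malnormal special quotient theorem \cite{Wi}; see also \cite{Ei} and \cite[Theorem 4.3]{WZ17}. Item 3 is the algebraic excision theorem of \cite{PS}, in its version for families of subgroups.

Let $X=\bigsqcup_i\wh G/\overline P_i$, and let $D=C(X,\F_p)/\F_p$ be the quotient by the constant functions.

\begin{proposition}\label{prop:relative}
Let $L\leq\wh G$, and suppose that its image $L(m)$ is tame in $\wh{G(m)}$ for all sufficiently divisible $m$. Then $\HH^n(L;D)=0$ for all $n\geq1$.
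\end{proposition}
\begin{proof}
Fix a sufficiently divisible $m$. Put $X(m)=\bigsqcup_i\wh{G(m)}/P_i(m)$. For a module $\Lambda$ over a subgroup of $\wh{G(m)}$, put $D_m(\Lambda)=C(X(m),\Lambda)/\Lambda$. The functor $D_m$ is exact and commutes with coinduction.

The pair $(G,\{P_i\})$ has no cohomology above degree three. By Theorem \ref{thm:filling}, restriction $\HH^n(G(m);\Lambda)\to\bigoplus_i\HH^n(P_i(m);\Lambda)$ is an isomorphism for $n\geq4$. By goodness the same holds for $\wh{G(m)}$, first for finite modules and then for their direct limits. So $\HH^n(\wh{G(m)};D_m(\Lambda))=0$ for $n\geq4$. By Shapiro's lemma, the functors
\[
\Phi^n(\Lambda)=\HH^n(L(m);D_m(\Lambda))
\]
on $L(m)$-modules vanish for $n\geq4$.

The group $G(m)$ is virtually torsion-free. By Theorem \ref{thm:B} for tame subgroups, $L(m)$ has an open projective subgroup $K$. It acts freely on $X(m)$, since the stabilizers are finite. For $n\geq1$, both outer terms of the exact sequence
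\[
\HH^n_K(X(m);\Lambda)\to\HH^n(K;D_m(\Lambda))\to\HH^{n+1}(K;\Lambda)
\]
vanish. So $\Phi^n$ vanishes on modules coinduced from $K$. Every $L(m)$-module is a quotient of such a module, because $K$ is open. If $\Phi^{n+1}=0$, then $\Phi^n$ is right exact and hence zero. By descending induction, $\Phi^n=0$ for all $n\geq1$.

Every finite quotient of $G$ factors through $G(m)$ for all sufficiently divisible $m$. Hence $L=\varprojlim L(m)$ and $D=\varinjlim D_m(\F_p)$, and the result follows by continuity.
\end{proof}

\subsection{Non-geometric 3-manifolds}

Let $M$ be closed, orientable, aspherical and not geometric. After passing to a finite cover, we assume in this subsection that the JSJ graph is bipartite and that each Seifert piece is $\Sigma\times S^1$ with $\chi(\Sigma)<0$. The JSJ decomposition is efficient \cite{WZ10}. So $\Pi=\wh{\pi_1M}$ acts on a standard profinite tree $T$, with edge stabilizers $\wh\Z^2$ and vertex stabilizers the completions of the groups of the pieces. Orient $T$ so that $VT=V_0\sqcup V_1$ and $d_i(ET)=V_i$.

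For a vertex $v$, let $E_v$ be the set of incident edges. Let $C_v\leq\Pi_v$ be the central subgroup $\wh\Z$ given by the fibre if $v$ is Seifert, and let $C_v=1$ otherwise. Then $C_v$ acts trivially on $E_v$, and $(\Pi_v/C_v,E_v)$ is a pair $(\wh G,X)$ as in Subsection \ref{sec:relative}. For adjacent $v,w$ we have $C_v\cap C_w=1$, since fibres of adjacent Seifert pieces are independent in the common torus.

\begin{lemma}\label{lem:pieces}
If $H$ is tame in $\Pi$, then the image of $H_v$ in $\Pi_v/C_v=\wh G$ satisfies the hypothesis of Proposition \ref{prop:relative}.
\end{lemma}
\begin{proof}
An open subgroup $U\leq\Pi$ is the fundamental group of a finite graph of groups over $U\backslash T$. So any homomorphism from $U_v$ that kills the incident edge groups extends to $U$, by killing the other vertex groups and the stable letters.

Let $q:\Pi_v\to\wh{G(m)}$ be the quotient map. The incident edge groups have finite image under $q$. Suppose $\phi:O\to\wh F_2$ shows that $q(H_v)$ is large in $\wh{G(m)}$. Choose an open $U\leq\Pi$ with $U_v=q^{-1}(O)$. Since $\wh F_2$ is torsion-free, $\phi\circ q$ kills the incident edge groups, and so extends to $U$. Then $H$ is large in $\Pi$, a contradiction.

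It remains to show that $\Hom(K,\Z/l)$ is finite for $K$ open in $q(H_v)$. Restriction to an open subgroup has finite kernel on $\Hom(K,\Z/l)$, so we may assume that $K$ lies in a torsion-free open subgroup of $\wh{G(m)}$. Fix an open $H_0\leq H$ with $(H_0)_v=H_v\cap q^{-1}(K)$. Any $\alpha:K\to\Z/l$ extends to a torsion-free open subgroup $O\geq K$ of $\wh{G(m)}$. By compactness, some open $U\leq\Pi$ containing $H_0$ satisfies $U_v\leq q^{-1}(O)$. As $O$ is torsion-free, $\alpha\circ q$ extends from $U_v$ to $U$. Thus the pullback of $\alpha$ to $(H_0)_v$ extends to $H_0$. Since $\Hom(H_0,\Z/l)$ is finite, there are only finitely many $\alpha$.
\end{proof}

\begin{proposition}\label{prop:JSJ}
If $H$ is tame in $\Pi$, then $\cd_pH=\rk_pH\leq2$ for every $p$.
\end{proposition}
\begin{proof}
We use coefficients $\F_p$. We will show that $\HH^3(H)=0$, and that $\HH^2(H)=0$ if $H$ contains no $\Z_p^2$. This suffices, because it applies equally to all open subgroups of $H$.

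Put $Z_v=H\cap C_v$, and call $v$ \emph{fibred} if $Z_v$ contains $\Z_p$. Put $D_v=C(E_v,\F_p)/\F_p$. By Lemma \ref{lem:pieces} and Proposition \ref{prop:relative}, $\HH^i(H_v/Z_v;D_v)=0$ for $i\geq1$. The central subgroup $Z_v\leq\wh\Z$ acts trivially on $D_v$. So the module $\HH^j(Z_v;D_v)$ is $D_v$ if $j=0$, or if $j=1$ and $v$ is fibred, and is zero otherwise. The Hochschild--Serre spectral sequence gives $\HH^2(H_v;D_v)=0$, and also $\HH^1(H_v;D_v)=0$ unless $v$ is fibred. Hence the natural maps
\[
r_v^n:\HH^n(H_v)\to\HH^n_{H_v}(E_v)
\]
have the following properties:
\begin{enumerate}
\item[(a)] $r_v^2$ is surjective and $r_v^3$ is injective;
\item[(b)] if $v$ is not fibred, then $r_v^1$ is surjective and $r_v^2$ is injective.
\end{enumerate}

We pass from single vertices to the whole tree as follows.
\begin{enumerate}
\item[(c)] Let $Y\subseteq V_i$ be closed and $H$-invariant, with $r^n_v$ surjective for all $v\in Y$. For each $\xi\in\HH^n_H(ET)$ there is an invariant clopen set $O$, with $Y\subseteq O\subseteq V_i$, such that $1_{d_i^{-1}O}\,\xi$ is in the image of $\delta$.
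\end{enumerate}
Indeed, for $v\in Y$, facts (C2) and (C1) give $\eta_v\in\HH^n_H(V_i)$ such that $\xi-d_i^*\eta_v$ vanishes on $d_i^{-1}(Hv)$. By (C1) and compactness, it vanishes on $d_i^{-1}O_v$ for some invariant clopen $O_v\ni v$. Cover $Y$ by finitely many $O_v$, and shrink them to be disjoint without changing their union $O$. Then $d_i^*\sum1_{O_v}\eta_v=1_{d_i^{-1}O}\,\xi$. Since $V_0$ and $V_1$ are disjoint, the image of $d_i^*$ lies in that of $\delta$. This proves (c).

Edge stabilizers have dimension at most two, so (a) gives $\HH^3(H_v)=0$ for all $v$. Hence $\HH^3_H(VT)=0$. By (a) and (c) with $Y=V_0$, the map $\delta$ is onto in degree two. So $\HH^3(H)=0$ by \eqref{eq:MV}.

Now suppose that $H$ contains no $\Z_p^2$. Then no two fibred vertices are adjacent. If $v$ is fibred, every $p$-element of $H_v$ lies in $C_v$, because $C_v$ is central and $\Pi_v/C_v$ is torsion-free. In this case $H_v$ has Sylow subgroup $\Z_p$, so $\HH^2(H_v)=0$. Every edge stabilizer in $H$ has $\cd_p\leq1$, so (b) gives $\HH^2(H_v)=0$ for the other vertices too. By \eqref{eq:MV}, it remains to show that $\delta$ is onto in degree one.

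Let $\xi\in\HH^1_H(ET)$, and let $F$ be the set of $e\in\supp\xi$ with $d_0e$ fibred. We check that $F$ is closed. By (C3), $\xi$ vanishes on an open normal subgroup $N\leq H$. For each $e\in\supp\xi$, the set $H_e\smallsetminus N$ then contains a $p$-element. By the previous paragraph, such an edge $e$ belongs to $F$ if and only if $C_{d_0e}$ contains a $p$-element of $H\smallsetminus N$. The $p$-elements of $H\smallsetminus N$ form a compact set, and $\{(x,v):x\in C_v\}$ is closed. So $F$ is closed.

No vertex of $d_1F$ is fibred. By (b) and (c), there is an invariant clopen $O\supseteq d_1F$ such that $\xi$ is congruent to $\xi'=\xi-1_{d_1^{-1}O}\,\xi$ modulo the image of $\delta$. Now $\supp\xi'\subseteq\supp\xi\smallsetminus F$, so no vertex of the closed set $d_0(\supp\xi')$ is fibred. A second application of (b) and (c) shows that $\xi'$ is in the image of $\delta$.
\end{proof}

\subsection{The general case}

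\begin{proof}[Proof of Theorem \ref{thm:C}]
Say that a profinite group has property $(*)$ if it satisfies the condition imposed on $H_0$ in the theorem. We first show that a tame subgroup $H\leq\wh{\pi_1M}$ has $(*)$ when $M$ is closed, orientable and aspherical. By goodness $\cd\wh{\pi_1M}$ is finite, so open subgroups of $H$ have the same dimensions as $H$. We may therefore pass to finite covers. Theorem \ref{thm:B} deals with the hyperbolic case, and Proposition \ref{prop:JSJ} with the non-geometric case. In the remaining cases, let $B$ be a Sylow $p$-subgroup of $H$.

If $M$ has Euclidean, Nil or Sol geometry, we may assume that it is a torus bundle. Then $B\leq\wh\Z^2\rtimes\wh\Z$, so $B$ is trivial or of the form $\Z_p^{n-1}\rtimes\Z_p$, with $n=\cd_pB\leq3$.

Otherwise we may assume that $M$ is a circle bundle over a closed orientable hyperbolic surface $\Sigma$. By Theorem \ref{thm:B}, the image of $H$ in $\wh{\pi_1\Sigma}$ is projective. The kernel is central and procyclic, so $B$ is $F$ or $\Z_p\times F$ with $F$ free pro-$p$. Again $(*)$ holds.

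Now let $M$ be any compact 3-manifold. Pass to the orientation cover and double along the boundary, if there is one. The double retracts onto the original manifold, so the completion of the original group embeds in that of the double. We may therefore assume that $M$ is closed and orientable. After a further finite cover, $\pi_1M$ is a free product of infinite cyclic groups and groups of closed, orientable, aspherical 3-manifolds. These steps replace $H$ by an open subgroup $H_0$, which is tame in the new completion.

Consider the action of $H_0$ on the standard tree of this free product. The edge stabilizers are trivial. By \eqref{eq:MV}, (C1) and (C2), restriction $\Hom(K,\Z/m)\to\Hom(K_v,\Z/m)$ is onto for every open $K\leq H_0$ and every vertex $v$. Free factors are retracts, so each $(H_0)_v$ is tame in its vertex group, and therefore has $(*)$. By \eqref{eq:MV} again, $\HH^n(H_0;\Lambda)\cong\HH^n_{H_0}(VT;\Lambda)$ for all $n\geq2$ and all $\Lambda$. So if $\cd_pH_0\geq2$, then $\cd_pH_0=\cd_p(H_0)_v$ for some $v$. If $\cd_pH_0=1$, then $H_0$ contains $\Z_p$. Hence $H_0$ has $(*)$.
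\end{proof}

\section{Pro-$p$ subgroups}

We write $\amalg^p$ for the free pro-$p$ product. In both the profinite and the pro-$p$ categories, a free product of subgroups of the factors embeds in the free product of the factors \cite[Corollary 9.1.7]{RZ}.

\begin{theorem}\label{thm:prop}
Suppose $\Gamma$ is non-empty and not a join, and let $H\leq\wh A_\Gamma$ be a finitely generated pro-$p$ group. Then
\[
H=L_1\amalg^p\cdots\amalg^pL_r\amalg^pF,
\]
where $F$ is free pro-$p$ of finite rank and each $L_i$ is a finitely generated subgroup of a proper parabolic subgroup.
\end{theorem}
\begin{proof}
A pro-$p$ group is not large, so $H$ is tame. By item 2 of Proposition \ref{prop:family}, $\cL_0$ consists of finitely many finitely generated groups $L_1,\ldots,L_r$, and the direct sum of their Frattini quotients injects into that of $H$. Extending a basis, we find a free pro-$p$ group $F$ and a homomorphism $L_1\amalg^p\cdots\amalg^pL_r\amalg^pF\to H$ that induces an isomorphism on $\HH^1(-;\F_p)$. By Proposition \ref{prop:sum} it induces an injection on $\HH^2(-;\F_p)$. It is therefore an isomorphism \cite[Proposition 1.6.15]{NSW}.
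\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $H\leq\wh A_\Gamma$ be finitely generated and pro-$p$, and induct on the number of vertices. If $\Gamma$ is a join, then $H$ embeds in the product of its two projections. Otherwise Theorem \ref{thm:prop} applies. In either case, the inductive hypothesis embeds $H$ in a member of $\mathcal E_p$.

For the converse, note that $\Z_p\leq\wh\Z$, and suppose that finitely generated pro-$p$ groups $B_1,B_2$ embed in $\wh A_{\Gamma_1},\wh A_{\Gamma_2}$. Then $B_1\times B_2$ embeds in the completion associated with the join of the graphs. The profinite free product $B_1\amalg B_2$ embeds in the completion associated with their disjoint union. A Sylow $p$-subgroup of $B_1\amalg B_2$ contains conjugates of both factors, which gives a homomorphism
\[
\sigma:B_1\amalg^pB_2\to B_1\amalg B_2.
\]
Composing $\sigma$ with the projection back to $B_1\amalg^pB_2$ gives the identity on the Frattini quotient. The composite is thus a surjective endomorphism of a finitely generated profinite group, and hence is injective. So $\sigma$ is an embedding. By induction, every member of $\mathcal E_p$ embeds in some $\wh A_\Gamma$.
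\end{proof}

\end{document}
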